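\documentclass[letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Rg}{\mathcal{R}_\gamma}

\title[A short proof of a logarithmic restriction estimate]{A short proof of the logarithmic restriction estimate for curved arcs in nonpositively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park showed that, on a compact surface of nonpositive curvature, the $L^p$ bound for restrictions of eigenfunctions to a curve of nonzero geodesic curvature improves by $(\log\lambda)^{-1/2}$ when $2\le p<4$. We give a short proof which needs no microlocal decomposition. Besides the unit-band estimate of Burq, G\'erard, and Tzvetkov and the Hadamard parametrix, it uses one elementary bound for an oscillatory integral operator on an interval. The same argument gives the full gain $(\log\lambda)^{-1/2}$ at $p=4$, and a constant independent of $p$.
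\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed Riemannian surface, $P=\sqrt{-\Delta_g}$, and $\gamma:[0,1]\to M$ is a smooth unit-speed curve. We write $\Rg f=f\circ\gamma$. Our subject is the norm of $\Rg\circ\one_W(P)$ from $L^2(M)$ to $L^p(\gamma)$, where $W$ is a short interval containing $\lambda$. This norm dominates $\|e_\lambda\|_{L^p(\gamma)}$ whenever $Pe_\lambda=\lambda e_\lambda$ and $\|e_\lambda\|_{L^2(M)}=1$.

We begin with what is known. For intervals of unit length the problem was solved by Burq, G\'erard, and Tzvetkov \cite{BGT} and Hu \cite{Hu}. When $2\le p\le4$, the norm is $O(\lambda^{1/4})$ for every curve, and geodesic curvature lowers the exponent to
\[
\sigma=\sigma(p)=\frac13-\frac1{3p}.
\]

\begin{theorem}[Theorem 2 of \cite{BGT} and the remark after it; see also \cite{Hu,HT12}]\label{thm:universal}
If the geodesic curvature of $\gamma$ is nowhere zero, then
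\begin{equation}\label{eq:universal}
\|\Rg\circ\one_{[\mu,\mu+1]}(P)\|_{L^2(M)\to L^p(\gamma)}\le C(1+\mu)^{\sigma},\qquad \mu\ge0,\quad 2\le p\le4.
\end{equation}
The bound is optimal on every $M$: the left side is not $o(\mu^\sigma)$ as $\mu\to\infty$.
\end{theorem}

By H\"older's inequality between $p=2$ and $p=4$, one constant $C$ serves for all $p$.

If $M$ has nonpositive curvature, the work of B\'erard \cite{Berard} gives access to intervals of length $(\log\lambda)^{-1}$. Chen \cite{Chen} obtained in this way a gain of $(\log\lambda)^{-1/2}$ for $p>4$. For geodesics and $p\le4$, qualitative gains are due to Sogge and Zelditch \cite{SZ} and Chen and Sogge \cite{CS}, and quantitative ones to Blair and Sogge \cite{BS}, Xi and Zhang \cite{XZ}, and Blair \cite{Blair}. Curves of nonzero geodesic curvature were treated by Park \cite{Park}. We prove the following form of Park's theorem.

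\begin{theorem}\label{thm:main}
Suppose that the Gauss curvature of $M$ satisfies $-1\le\mathcal K\le0$ and that the geodesic curvature of $\gamma$ is nowhere zero. There is a constant $C=C(M,g,\gamma)$ such that
\begin{equation}\label{eq:main}
\|\Rg\circ\one_{[\lambda,\lambda+(\log\lambda)^{-1}]}(P)\|_{L^2(M)\to L^p(\gamma)}\le C\frac{\lambda^{\frac13-\frac1{3p}}}{(\log\lambda)^{\frac12}},\qquad \lambda\ge2,\quad 2\le p\le4.
\end{equation}
In particular, $\|e_\lambda\|_{L^p(\gamma)}$ obeys the same bound.
\end{theorem}

For $p<4$ this is \cite[Theorem 1.2]{Park}, where the constant blows up as $p\to4$.\footnote{The threshold $2$ can be replaced by any $\lambda_0>1$. The range $\lambda\ge1$ in \cite{Park} must be read in this sense: as $\lambda\downarrow1$, the length $L=(\log\lambda)^{-1}$ of the window is unbounded, and the norm grows at the Sobolev trace rate $L^{1-1/p}$.} For $p=4$, \cite[Corollary 1.3]{Park} obtains the smaller gain $(\log\lambda)^{-1/8}$ by a separate argument in Lorentz spaces. The condition $\mathcal K\ge-1$ is only a normalization of the metric. No further gain is possible for these windows.

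\begin{corollary}\label{cor:sharp}
Under the hypotheses of Theorem \ref{thm:main}, for each $2\le p\le4$,
\[
0<\limsup_{\lambda\to\infty}\ \lambda^{-\sigma}(\log\lambda)^{\frac12}\,\|\Rg\circ\one_{[\lambda,\lambda+(\log\lambda)^{-1}]}(P)\|_{L^2(M)\to L^p(\gamma)}<\infty.
\]
\end{corollary}

The proof in \cite{Park}, the only earlier one we know, uses pseudodifferential operators to decompose dyadically in the angle with $\gamma$. It must therefore reprove Theorem \ref{thm:universal} piece by piece, transport the cutoffs for logarithmic times by Egorov's theorem, and compose them with the Hadamard parametrix by stationary phase in eleven variables. None of these steps occurs below. We use Theorem \ref{thm:universal} as it stands, and only for bounded times. For long times we exploit the oscillation of the kernel along the curve, which \cite{Park} discards.

The long-time kernel is a sum of terms $\lambda^{1/2}a\,e^{\pm i\lambda\phi}$, where $\phi(r,s)$ is the distance between points on two lifts of $\gamma$. If the geodesic joining these points meets the lifts at angles $\theta$ and $\omega$, then $\partial_r\partial_s\phi$ is a nonzero multiple of $\sin\theta\sin\omega$. The worst case is a geodesic tangent to both lifts, near which $\phi$ behaves like $r^2s^2$. We cut the $(r,s)$-square along $|\sin\theta|=|\sin\omega|$ and, on each piece, integrate by parts along the lift which is closer to tangency. Each term then has $L^2$ operator norm about $\lambda^{1/4}$. This is a power of $\lambda$ below the short-time contribution $\lambda^{1/3}/\log\lambda$, so the terms can be summed by the triangle inequality.

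The reduction to oscillatory integral operators on the universal cover is the one used for geodesics in \cite{CS,XZ,Blair}. The closest argument to ours is Blair's, which computes the mixed derivatives of $\phi$ by Jacobi fields and obtains the same power $\lambda^{1/4}$ when one of the two angles is bounded below. The curvature of geodesic circles was used to study the same phase for curved arcs by Wyman \cite{Wyman}. The device of cutting a kernel sharply to regions whose horizontal and vertical sections are intervals comes from the literature on van der Corput's lemma for operators; see Carbery, Christ, and Wright \cite{CCW} and Phong, Stein, and Sturm \cite{PSS}. Our contribution is Proposition \ref{prop:osc}, which covers every relative position of two curved arcs, double tangency included.

\subsection*{Outline of the work}
In \S\ref{S:reductions} we reduce Theorem \ref{thm:main} to a standard kernel formula, Proposition \ref{prop:kernel}, and to Proposition \ref{prop:osc}. Both are proved in \S\ref{S:proof}. Corollary \ref{cor:sharp} is proved in \S\ref{S:cor}. No result of \cite{Park} is used.

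\subsection*{Notation}
\begin{enumerate}
\item Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $(M,g)$, $\gamma$, and fixed cutoff functions. They do not depend on $\lambda$, $p$, or the time parameter $T$.
\item We always have $T\ge1$, so constants and powers of $T$ can be absorbed into $e^{CT}$.
\item $\tilde M$ is the universal cover of $M$, with the lifted metric $\tilde g$ and a fixed orientation. Its distance function is $\rho$, its deck group is $\Gamma$, and $\tilde P=\sqrt{-\Delta_{\tilde g}}$. The rotation of a tangent vector $V$ by $\pi/2$ is $V^\perp$.
\item Subscripts $r$ and $s$ denote partial derivatives.
\end{enumerate}

\section{Some Tools and Reductions for Theorem \ref{thm:main}}\label{S:reductions}

\subsection{Polar coordinates}
By the Cartan--Hadamard theorem, geodesic polar coordinates $(t,\vartheta)$ about any $x\in\tilde M$ are global. In them,
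\[
\tilde g=dt^2+j(t,\vartheta)^2\,d\vartheta^2,\qquad \partial_t^2j+\mathcal Kj=0,\qquad j|_{t=0}=0,\quad \partial_tj|_{t=0}=1.
\]
For $y\ne x$, let $J(x,y)$ and $H(x,y)$ be the values of $j$ and $\partial_tj/j$ at $y$. We have $J(x,y)=J(y,x)$, because two solutions of the Jacobi equation along the geodesic from $x$ to $y$ have constant Wronskian.

\begin{lemma}\label{lem:J}
If $\rho=\rho(x,y)\ge1$, then $1\le J\le e^\rho$, $0<H\le2$, and $|\nabla_{x,y}J|\le e^{C\rho}$.
\end{lemma}

\begin{proof}
Sturm comparison gives $t\le j\le\sinh t$ and $0<\partial_tj/j\le\coth t$. This proves the first two claims and bounds $\partial_tj$. Since $M$ is compact, $|\partial_\vartheta\mathcal K|\lesssim j$. Hence $z=\partial_\vartheta j$ solves $\partial_t^2z+\mathcal Kz=-j\,\partial_\vartheta\mathcal K=O(e^{2t})$ with zero initial data, and Gronwall's inequality gives $|z|\lesssim e^{Ct}$. This bounds $\nabla_yJ$, and $\nabla_xJ$ follows by symmetry.
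\end{proof}

\subsection{Short times}
Fix $\kappa_0>0$ such that the absolute value of the geodesic curvature of $\gamma$ lies in $[\kappa_0,\kappa_0^{-1}]$. Let $\delta$ be the reciprocal of a large integer, to be chosen in \S\ref{SS:osc} in terms of $\kappa_0$ only. Cutting $\gamma$ into $1/\delta$ arcs, we may assume that it is parametrized by $I=[0,\delta]$.

Let $\{e_k\}$ be a real orthonormal basis of $L^2(M)$ with $Pe_k=\lambda_ke_k$. For $h\in L^{p'}(I)$ put $h_k=\int_Ih(s)e_k(\gamma(s))\,ds$. By duality,
\begin{equation}\label{eq:dual}
\|\Rg\circ\one_W(P)\|_{L^2(M)\to L^p(\gamma)}^2=\sup_{\|h\|_{p'}=1}\ \sum_{\lambda_k\in W}|h_k|^2.
\end{equation}
We fix $h$ with $\|h\|_{p'}=1$.

Let $T=c_0\log\lambda$, with $0<c_0\le1$ chosen at the end of this section. For bounded $\lambda$, \eqref{eq:main} follows from \eqref{eq:universal}, so we may assume $T\ge1$. Take an even Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$ and $\operatorname{supp}\widehat\chi\subset[-1,1]$. Take also a real even $\beta\in C_0^\infty(\mathbb R)$ equal to $1$ on $[-3,3]$. Set
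\[
b_0(t)=\frac{\beta(t)\widehat\chi(t/T)}T,\qquad b_1(t)=\frac{(1-\beta(t))\widehat\chi(t/T)}T,\qquad m_i(\tau)=\frac2\pi\int_0^\infty b_i(t)\cos(\lambda t)\cos(\tau t)\,dt.
\]
By Fourier inversion,
\begin{equation}\label{eq:majorant}
\one_{[\lambda,\lambda+(\log\lambda)^{-1}]}(\tau)\le\chi(T(\lambda-\tau))+\chi(T(\lambda+\tau))=m_0(\tau)+m_1(\tau).
\end{equation}
The even functions $Tb_0$ are bounded in $C_0^\infty(\mathbb R)$, so $|m_0(\tau)|\lesssim T^{-1}(1+|\lambda-\tau|)^{-2}$ for $\tau\ge0$. Using \eqref{eq:universal} and \eqref{eq:dual} on each band $[n,n+1]$, and noting that $2\sigma\le\frac12$, we get
\begin{equation}\label{eq:short}
\sum_k|m_0(\lambda_k)|\,|h_k|^2\lesssim\frac1T\sum_{n\ge0}\frac{(1+n)^{2\sigma}}{(1+|\lambda-n|)^2}\lesssim\frac{\lambda^{2\sigma}}T.
\end{equation}

\subsection{Long times}
The kernel of $\cos(tP)$ is the sum over $\Gamma$ of the translates of the kernel of $\cos(t\tilde P)$; see \cite[\S3.6]{Sogge}. Thus, if $\tilde\gamma$ is a lift of $\gamma$,
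\begin{equation}\label{eq:lift}
\sum_km_1(\lambda_k)|h_k|^2=\sum_{\alpha\in\Gamma}\iint_{I^2}m_1(\tilde P)\big(\tilde\gamma(r),\alpha\tilde\gamma(s)\big)\,h(s)\overline{h(r)}\,ds\,dr.
\end{equation}
By finite propagation speed, $m_1(\tilde P)(x,y)=0$ when $\rho(x,y)>T$. Orbits of $\Gamma$ are uniformly separated and balls of radius $R$ have area $O(e^R)$, so at most $e^{CT}$ terms on the right are nonzero. We estimate them with the next two propositions.

\begin{proposition}\label{prop:kernel}
For $\rho=\rho(x,y)\le T$,
\[
m_1(\tilde P)(x,y)=\Big(\frac{\lambda}{2\pi^3}\Big)^{\frac12}\,\frac{b_1(\rho)}{J(x,y)^{1/2}}\,\sin\Big(\lambda\rho+\frac\pi4\Big)+O(e^{CT}),
\]
where the first term is zero for $\rho\le3$.
\end{proposition}

\begin{proposition}\label{prop:osc}
Let $\delta$ be sufficiently small in terms of $\kappa_0$, and let $T\ge1$. Let $\gamma_1,\gamma_2:I\to\tilde M$ be smooth unit-speed curves whose signed geodesic curvatures satisfy $\kappa_0\le|\kappa_1|,|\kappa_2|\le\kappa_0^{-1}$. Suppose that $\phi(r,s)=\rho(\gamma_1(r),\gamma_2(s))$ takes values in $[1,T+2]$. Then for $a\in C^1(I^2)$ and $\lambda\ge2$ the operator
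\[
Sf(r)=\int_Ie^{i\lambda\phi(r,s)}a(r,s)f(s)\,ds
\]
satisfies
\begin{equation}\label{eq:osc}
\|S\|_{L^2(I)\to L^2(I)}\le e^{CT}\lambda^{-\frac14}(\log\lambda)^{\frac12}\|a\|_{C^1}.
\end{equation}
\end{proposition}

Let us check that these imply Theorem \ref{thm:main}. Fix $\alpha$, and take $\gamma_1=\tilde\gamma$, $\gamma_2=\alpha\tilde\gamma$, and $a=b_1(\phi)J^{-1/2}$. If $a\not\equiv0$, then $3\le\phi\le T$ at some point, so $1\le\phi\le T+2$ on all of $I^2$, and $\|a\|_{C^1}\le e^{CT}$ by Lemma \ref{lem:J}. Interpolating \eqref{eq:osc} with $\|S\|_{L^1\to L^\infty}\le\|a\|_\infty$ gives
\[
\|S\|_{L^{p'}(I)\to L^p(I)}\le e^{CT}\lambda^{-\frac1{2p}}(\log\lambda)^{\frac12}.
\]
By conjugation, the same bound holds for the phase $-\phi$. We insert Proposition \ref{prop:kernel} in \eqref{eq:lift} and sum over $\alpha$. Since $\frac12-\frac1{2p}\le2\sigma-\frac1{12}$ for $p\ge2$, the result is
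\begin{equation}\label{eq:long}
\Big|\sum_km_1(\lambda_k)|h_k|^2\Big|\le e^{CT}\lambda^{\frac12-\frac1{2p}}(\log\lambda)^{\frac12}\le\lambda^{2\sigma-\frac1{12}+Cc_0}(\log\lambda)^{\frac12},
\end{equation}
with $C$ independent of $c_0$. Now fix $c_0$ with $Cc_0\le\frac1{24}$. Then \eqref{eq:short} and \eqref{eq:long} are both $O(\lambda^{2\sigma}/\log\lambda)$, and \eqref{eq:main} follows from \eqref{eq:dual} and \eqref{eq:majorant}.

\section{Proof of Theorem \ref{thm:main}}\label{S:proof}

It remains to prove the two propositions.

\subsection{Proof of Proposition \ref{prop:osc}}\label{SS:osc}
We may assume $\|a\|_{C^1}=1$. Let $V$ be the unit tangent field of the geodesic from $\gamma_1(r)$ to $\gamma_2(s)$. Define smooth real functions $\theta,\omega$ on $I^2$ by
\[
\gamma_1'(r)=\cos\theta\,V+\sin\theta\,V^\perp,\qquad \gamma_2'(s)=\cos\omega\,V+\sin\omega\,V^\perp.
\]
Exchanging the two curves reverses $V$, and so replaces $(\theta,\omega)$ by $(\omega+\pi,\theta+\pi)$. It replaces $S$ by its transpose, which has the same norm. We abbreviate $J=J(\gamma_1(r),\gamma_2(s))$.

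\begin{lemma}\label{lem:angles}
There are functions $H_1,H_2:I^2\to(0,2]$ such that
\begin{align*}
\phi_s&=\cos\omega,&\theta_s&=-J^{-1}\sin\omega,&\omega_s&=\kappa_2(s)-H_2\sin\omega,\\
\phi_r&=-\cos\theta,&\omega_r&=J^{-1}\sin\theta,&\theta_r&=\kappa_1(r)+H_1\sin\theta.
\end{align*}
\end{lemma}

\begin{proof}
Fix $r$ and use positively oriented polar coordinates about $\gamma_1(r)$, measuring $\vartheta$ from $\gamma_1'(r)$. The point $\gamma_2(s)$ has coordinates $(\phi,-\theta)$, and there $\partial_t=V$ and $\partial_\vartheta=JV^\perp$. Thus $\gamma_2'=\phi_sV-\theta_sJV^\perp$, which gives the first two identities. Next, $\nabla_VV=0$ and $\nabla_{V^\perp}V=H_2V^\perp$, where $H_2=H(\gamma_1(r),\gamma_2(s))$. Relative to a parallel frame along $\gamma_2$, the field $V$ therefore turns at rate $H_2\sin\omega$, while $\gamma_2'$ turns at rate $\kappa_2$. This gives the third identity. The second row follows by exchanging the curves.
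\end{proof}

We now choose $\delta$; in this paragraph the implicit constants depend only on $\kappa_0$. Call $\gamma_1$ \emph{transversal} if $|\sin\theta|\ge\delta$ on all of $I^2$, and \emph{glancing} otherwise. Define the same terms for $\gamma_2$ using $\omega$. By Lemmas \ref{lem:J} and \ref{lem:angles}, the gradient of $\theta$ is $O(1)$. So if $\gamma_1$ is glancing, there is an integer $n$ such that
\[
\theta=n\pi+O(\delta),\qquad\theta_r=\kappa_1(r)+O(\delta),\qquad\omega_r=O(\delta)\qquad\text{on }I^2.
\]
Each derivative in the next display then equals $(-1)^n\kappa_1(r)+O(\delta)$. Hence we can fix $\delta\le1$ so that, whenever $\gamma_1$ is glancing,
\begin{equation}\label{eq:glancing1}
|\partial_r\sin\theta|,\quad|\partial_r(\sin\theta\pm\sin\omega)|,\quad\Big|\partial_r\sin\frac{\theta(r,s)+\theta(r,s')}2\Big|\ \ge\ \frac{\kappa_0}2\qquad\text{for all }r,s,s'\in I.
\end{equation}
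Exchanging the curves, we see that whenever $\gamma_2$ is glancing,
\begin{equation}\label{eq:glancing2}
|\partial_s\sin\omega|,\quad|\partial_s(\sin\theta\pm\sin\omega)|\ \ge\ \frac{\kappa_0}2\qquad\text{on }I^2.
\end{equation}
From here on constants may depend on $\delta$. For $\Omega\subset I^2$, let $S_\Omega$ be the operator with kernel $\one_\Omega\,e^{i\lambda\phi}a$.

\begin{lemma}\label{lem:region}
Let $\Omega\subset I^2$ be a closed set such that
\begin{enumerate}
\item[(i)] each horizontal or vertical section of $\Omega$ is an interval, possibly empty;
\item[(ii)] on $\Omega$, the function $\sin\omega$ does not change sign and $|\sin\omega|\ge\delta|\sin\theta|$.
\end{enumerate}
Then $S_\Omega$ satisfies \eqref{eq:osc}.
\end{lemma}

\begin{proof}
Fix $s<s'$ in $I$, and let $E$ be the set of $r$ for which both $(r,s)$ and $(r,s')$ lie in $\Omega$. By (i), $E$ is an interval and $E\times[s,s']\subset\Omega$. The kernel of $S_\Omega^*S_\Omega$ at $(s',s)$ is
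\[
K=\int_Ee^{i\lambda\psi(r)}A(r)\,dr,\qquad\psi(r)=\phi(r,s)-\phi(r,s'),\qquad A(r)=a(r,s)\overline{a(r,s')}.
\]
It suffices to show that
\begin{equation}\label{eq:K}
|K|\le e^{CT}\min\big(1,\ \lambda^{-\frac12}|s-s'|^{-1}\big),
\end{equation}
since the kernel is Hermitian and Schur's test then gives $\|S_\Omega\|^2\le e^{CT}\lambda^{-1/2}\log\lambda$.

By Lemma \ref{lem:angles}, $\psi'(r)=\cos\theta(r,s')-\cos\theta(r,s)=u(r)v(r)$, where
\[
u=\sin\frac{\theta(r,s)+\theta(r,s')}2,\qquad v=2\sin\frac D2,\qquad D=\theta(r,s)-\theta(r,s')=\int_s^{s'}\frac{\sin\omega}J(r,t)\,dt.
\]

We first treat the factor $v$. For $r\in E$ let $w(r)=\int_s^{s'}|\sin\omega(r,t)|\,dt$. Then $w\gtrsim|s-s'|^2$. Indeed, if $\gamma_2$ is transversal, $w\ge\delta|s-s'|$. If $\gamma_2$ is glancing, then $|\sin\omega(r,\cdot)|$ is monotone on $[s,s']$ with slope at least $\kappa_0/2$ in modulus, by (ii) and \eqref{eq:glancing2}, and so $w\ge\kappa_0|s-s'|^2/4$. The two parts of (ii), together with Lemmas \ref{lem:J} and \ref{lem:angles}, give respectively
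\[
e^{-CT}w\le|D|\le1,\qquad|D'|=\Big|\int_s^{s'}\frac{\cos\omega\sin\theta-J_r\sin\omega}{J^2}(r,t)\,dt\Big|\le e^{CT}w.
\]
Since $|v|\ge|D|/2$ and $|v'|\le|D'|$, the function $G=A/v$ satisfies
\begin{equation}\label{eq:G}
|G|+|G'|\le e^{CT}|s-s'|^{-2}\qquad\text{on }E.
\end{equation}

We turn to $u$. For $0<\eta<\delta$ let $E_\eta=\{r\in E:|u(r)|\ge\eta\}$. This set consists of at most two intervals, and
\begin{equation}\label{eq:u}
|E\setminus E_\eta|\lesssim\eta,\qquad\sup_{E_\eta}\frac1{|u|}+\int_{E_\eta}\Big|\Big(\frac1u\Big)'\Big|\,dr\lesssim\frac1\eta.
\end{equation}
If $\gamma_1$ is glancing, this holds because $u$ is monotone with $|u'|\ge\kappa_0/2$, by \eqref{eq:glancing1}. If $\gamma_1$ is transversal, then $|u|\ge\delta$, because $u(r)$ is a value of $\sin\theta(r,\cdot)$ by the intermediate value theorem. In that case $E_\eta=E$, and \eqref{eq:u} follows from $|u'|\lesssim1$.

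On $E_\eta$ we have $e^{i\lambda\psi}A=(i\lambda)^{-1}(e^{i\lambda\psi})'\,G/u$. Integrating by parts once, and bounding the boundary terms and the new integral by \eqref{eq:G} and \eqref{eq:u}, we find
\[
|K|\le e^{CT}\Big(\eta+\frac1{\lambda\eta|s-s'|^2}\Big).
\]
We also have $|K|\le\delta\le1$. This trivial bound gives \eqref{eq:K} if $\lambda^{-1/2}|s-s'|^{-1}\ge\delta$. Otherwise we take $\eta=\lambda^{-1/2}|s-s'|^{-1}$.
\end{proof}

We can now prove \eqref{eq:osc}. If $\gamma_2$ is transversal, Lemma \ref{lem:region} applies to $\Omega=I^2$. If $\gamma_1$ is transversal, it applies to $I^2$ after the curves are exchanged.

Suppose both are glancing. By \eqref{eq:glancing1} and \eqref{eq:glancing2}, the two functions $\sin\theta\pm\sin\omega$ are strictly monotone in each variable. Their zero sets therefore have measure zero, and any set defined by prescribing their two signs satisfies (i). These sets are
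\[
\{\sin\omega\ge|\sin\theta|\},\qquad\{\sin\omega\le-|\sin\theta|\},\qquad\{\sin\theta\ge|\sin\omega|\},\qquad\{\sin\theta\le-|\sin\omega|\},
\]
and $S$ is the sum of the four corresponding operators $S_\Omega$. The first two sets satisfy (ii), and the last two satisfy it after the curves are exchanged. Proposition \ref{prop:osc} follows. \qed

\subsection{Proof of Proposition \ref{prop:kernel}}
Formulas of this kind are well known (compare \cite[Lemma 3.1]{CS}); we include the computation in order to have the amplitude explicitly. We quote the Hadamard parametrix with B\'erard's bounds \cite{Berard}; see also \cite[\S\S2.4, 3.6]{Sogge} and \cite{HT15}. In dimension two it states that, for a fixed large $N$ and all $t>0$,
\[
\cos(t\tilde P)(x,y)=\sum_{\nu=0}^NU_\nu(x,y)\,\partial_t(t^2-\rho^2)_+^{\nu-\frac12}+R(t,x,y),
\]
where the $U_\nu$ are smooth, $R$ is continuous, and
\[
U_0=\frac1{2\pi}\Big(\frac\rho J\Big)^{\frac12}\le1,\qquad|U_\nu|\lesssim e^{C\rho},\qquad|R|\lesssim e^{Ct}.
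\]

We integrate this against $\frac2\pi b_1(t)\cos(\lambda t)$ over $t>0$. On this half-line $b_1$ is real and supported in $[3,T]$, and $b_1,b_1'=O(1)$. The remainder contributes $O(e^{CT})$. So do the terms with $\nu\ge1$, because $\partial_t(t^2-\rho^2)_+^{\nu-1/2}$ is then a nonnegative function whose integral over $[0,T]$ is at most $T^{2\nu-1}$.

In the term $\nu=0$ we integrate by parts. The part containing $b_1'$ is $O(T)$. After the substitution $t=\rho+\tau$, the other part is
\begin{equation}\label{eq:leading}
\frac{2\lambda}\pi\,U_0\,\operatorname{Im}\int_0^\infty e^{i\lambda(\rho+\tau)}F(\tau)\,\tau^{-\frac12}\,d\tau,\qquad F(\tau)=\frac{b_1(\rho+\tau)}{(2\rho+\tau)^{1/2}}.
\end{equation}
Here $F,F'=O(1)$, and $F(\tau)=0$ for $\tau\ge T$. The function $\tau^{-1/2}(F(\tau)-F(0))$ vanishes at $0$ and at infinity, and its derivative is $O(\tau^{-1/2})$ for $\tau\le T$ and $O(\tau^{-3/2})$ for $\tau\ge T$. One integration by parts thus shows that replacing $F(\tau)$ by $F(0)$ changes \eqref{eq:leading} by $O(T)$. Finally,
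\[
\int_0^\infty e^{i\lambda\tau}\tau^{-\frac12}\,d\tau=\Big(\frac\pi\lambda\Big)^{\frac12}e^{i\pi/4},\qquad U_0F(0)=\frac{b_1(\rho)}{2\pi(2J)^{1/2}},
\]
which yields the stated main term. This proves Proposition \ref{prop:kernel}, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Corollary \ref{cor:sharp}}\label{S:cor}

The upper limit is finite by Theorem \ref{thm:main}. Suppose it is zero. For large $\mu$, cover $[\mu,\mu+1]$ by $O(\log\mu)$ intervals $[\lambda,\lambda+(\log\lambda)^{-1}]$ with $\mu\le\lambda\le\mu+1$. Formula \eqref{eq:dual}, which holds equally for the whole curve, shows that the squared norm is monotone and subadditive in $W$. Therefore
\[
\|\Rg\circ\one_{[\mu,\mu+1]}(P)\|_{L^2(M)\to L^p(\gamma)}^2\le O(\log\mu)\cdot o\Big(\frac{\mu^{2\sigma}}{\log\mu}\Big)=o(\mu^{2\sigma}),
\]
contrary to the optimality in Theorem \ref{thm:universal}. \qed

\end{document}
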